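\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Coexistence of Wireless Networks with\\ Different Backoff Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider any number of saturated wireless networks contending for one channel, each with its own backoff rule. Such systems are usually analyzed with a multi-class version of Bianchi's fixed point equation. This is justified in steady state if an associated mean-field differential equation converges, but for networks with different rules convergence has remained open, and oscillating examples are known. We prove that without a retry limit the equation converges exponentially fast, from every initial state and at every load, whenever each network's attempt rate is a convex nonincreasing function of the backoff stage. This covers every mixture of exponential backoff rules, with arbitrary initial windows, multipliers and maximum windows. It follows that with $N$ stations the fixed point gives each network's steady-state throughput to within $O(1/N)$. Convergence persists under sufficiently long retry limits, and when one network with two window sizes has a shorter interframe space. We also show that convexity cannot be replaced by monotonicity.
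\end{abstract}

\section{Introduction}
Unlicensed spectrum is shared by systems that react to collisions in different ways. Different generations of 802.11, different traffic categories and cellular systems using listen-before-talk all widen a contention window after a collision, but they start and stop at different values. The standard tool for predicting how they divide the channel is the decoupling assumption of Bianchi \cite{bianchi}, under which stations are independent and see a collision probability that is constant in time. Consider a cell in which half of the stations double a window from 16 slots up to 1024 and the other half double it from 16 up to 64. Decoupling reduces this system to a fixed point equation, and the uniqueness of its solution is well understood \cite{kumar}, \cite{ramaiyan}.

Whether the stations actually behave this way is a separate question. As their number grows, the distribution of backoff stages follows a nonlinear differential equation \cite{bmp}, \cite{sharma}, \cite{benaim}. Bena\"im and Le Boudec \cite{benaim} showed that a unique fixed point does not justify decoupling in steady state, since the equation may have a limit cycle. Global stability does justify it. The published stability results concern identical stations. Bordenave, McDonald and Proutiere \cite{bmp} treat unbounded binary backoff with a scaled initial attempt rate below $\ln 2$. Sharma, Ganesh and Key \cite{sharma} treat two backoff stages. Cho, Le Boudec and Jiang \cite{cho} treat any number of stages when all scaled attempt rates are at most one. The last paper also formulates the equation for two classes of stations, exhibits a two-class system that oscillates, and leaves the stability of that equation as an open problem. Duffy \cite{duffy} surveys the area. We know of no published global stability theorem for networks with different backoff rules.

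In this work we prove such a theorem, for any number of networks and with no restriction on the load. We borrow our terminology and notation from the analysis by Grokop and Tse \cite{grokop} of a static game between two random access networks. They replace each network's access probability by its {\it transmit density}, after which the networks interact only through the sum of their densities. They then exclude candidate equilibria by showing that each network would undercut the other, and obtain the monotonicity they need from a likelihood ratio lemma. In the backoff dynamics, too, the networks interact only through their total density. We show that at a moment when the total density is at an all-time high, {\it every} network is lowering its own density, whatever the others are doing. A sustained oscillation would have to contain such a moment, so there is none.

Examining the moment at which a record is attained is Razumikhin's technique for delay equations \cite{hale}. The new ingredient is the inequality that makes it applicable, which says that the effect of one extra collision on a station's attempt rate fades monotonically in time. We prove it by finding a single-crossing property, in the spirit of \cite{karlin}, that the backoff chain preserves.

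Section 2 sets up the model. Section 3 gives the stability theorem, a counterexample for rules that are merely monotone, and the consequences for a finite population. Section 4 adds retry limits and section 5 adds prioritized access. Section 6 says what remains open. The proofs are in section 7 and rely on two lemmas in the appendix.

\section{Problem Setup}
Consider $M$ networks with $N$ stations in total, of which $\sigma_iN$ belong to network $i$. Here $\sigma_i>0$ and $\sum_i\sigma_i=1$. All stations hear one another and always have a packet to send. Time is slotted. A station of network $i$ is in one of the {\it backoff stages} $0,\dots,K_i$, where $K_i\ge1$. In stage $k$ it transmits with probability $q^i_k/N$, independently of the other stations. If it is the only transmitter it returns to stage $0$. Otherwise it moves up one stage, or stays in stage $K_i$ if it is already there.

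We call the positive column vector $q^i=(q^i_0,\dots,q^i_{K_i})$ the {\it backoff rule} of network $i$. Geometric backoff times and the $1/N$ scaling are the conventions of \cite{bmp}, \cite{sharma}, \cite{benaim}, \cite{cho}. The absence of a retry limit is that of \cite{bianchi}. A window of $W$ slots corresponds to a rate of about $2N/W$, so with $W=16$ a rate of at most one allows only eight stations. The regime in which the windows stay fixed as $N$ grows is a different one \cite{combes}, and we do not consider it.

When discussing a single network we drop the index $i$. Every vector $v=(v_0,\dots,v_K)$ is extended by $v_{K+1}=v_K$.

\begin{definition} (Convex Backoff Rule)
A backoff rule is monotone if $q_0\ge q_1\ge\dots\ge q_K$. It is convex if it is monotone and
\begin{equation*}
q_{k-1}-q_k\ge q_k-q_{k+1},\qquad 1\le k\le K.
\end{equation*}
\end{definition}

\noindent The exponential rule $q_k=\max(q_0b^{-k},q_{\min})$ is convex for every multiplier $b\ge1$ and every cap. So are the polynomial rules $q_k=q_0(1+ck)^{-a}$ with $a,c>0$, and the constant rule, which is plain ALOHA.

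Measure time in units of $N$ slots. A station that sees collision probability $\gamma\in(0,1)$ follows the irreducible Markov chain with generator
\begin{equation}\label{eqn:Q}
(Q_\gamma v)_k=q_k\bigl((1-\gamma)v_0+\gamma v_{k+1}-v_k\bigr).
\end{equation}

\noindent Let the row vector $\phi^i$ be the distribution of stages in network $i$. The {\it transmit density} of network $i$ is $\Lambda_i=\sigma_i\phi^iq^i$, its mean number of transmissions per slot. The {\it mean-field equation} is
\begin{equation}\label{eqn:ode}
\dot\phi^i=\phi^iQ^i_\gamma,\qquad \gamma=1-e^{-\Lambda},\qquad \Lambda=\sum_{i=1}^M\Lambda_i.
\end{equation}

\noindent Its state space $X$ is the product of the $M$ probability simplices.

Let $\pi(\gamma)$ be the stationary distribution of $Q_\gamma$. Under it the transmissions made from stages $0,\dots,K$ are in the proportions $(1-\gamma),(1-\gamma)\gamma,\dots,(1-\gamma)\gamma^{K-1},\gamma^K$. The mean attempt rate is therefore
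\begin{equation*}
\bar q(\gamma)\triangleq\pi(\gamma)q=\left(\frac1{q_0}+\sum_{k=1}^K\gamma^k\Bigl(\frac1{q_k}-\frac1{q_{k-1}}\Bigr)\right)^{-1}.
\end{equation*}

\noindent Equilibria of (\ref{eqn:ode}) correspond to solutions of the fixed point equation
\begin{equation}\label{eqn:fpe}
\Lambda=\sum_{i=1}^M\sigma_i\,\bar q^i\bigl(1-e^{-\Lambda}\bigr).
\end{equation}

\noindent For monotone rules the right side is positive, continuous and nonincreasing in $\Lambda$, so there is exactly one solution $\Lambda^*$, as is known \cite{kumar}, \cite{ramaiyan}. We write $\gamma^*=1-e^{-\Lambda^*}$ and $\Lambda_i^*=\sigma_i\bar q^i(\gamma^*)$. The equilibrium is $\phi^*=(\pi^1(\gamma^*),\dots,\pi^M(\gamma^*))$.

\section{Backoff protocol}
\subsection{Mean-Field model}
Our main result places no condition on the number of networks, their sizes, their loads or their relative speeds.

\begin{theorem}\label{thm:main} (Global Stability)
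If every network uses a convex backoff rule, there are constants $C,\kappa>0$ such that every solution of (\ref{eqn:ode}) in $X$ satisfies
\begin{equation*}
|\phi(t)-\phi^*|\le Ce^{-\kappa t},\qquad t\ge0.
\end{equation*}
Moreover all eigenvalues of the linearization of (\ref{eqn:ode}) on $X$ at $\phi^*$ have negative real part.
\end{theorem}

\noindent The hypothesis concerns each network separately. A network with a convex rule can thus join any collection of such networks without creating an oscillation, and it needs to know nothing about them.

Monotonicity is enough for the equilibrium to be unique, so it is natural to ask whether it is enough for stability. It is not.

\begin{theorem}\label{thm:counter} (Monotone Rules can be Unstable)
There is a pair of networks, one using a constant rule and the other a monotone rule that takes only two values, for which the unique equilibrium of (\ref{eqn:ode}) is linearly unstable.
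\end{theorem}

\noindent The example uses a very large number of stages. Its purpose is to show that some condition on the shape of the rules is needed.

\subsection{Finite-Population model}
We now return to the system with $N$ stations, where $N>\max_iq^i_0$ and each $\sigma_iN$ is an integer. In any slot any given station can be the only transmitter, so the state in which all stations are in stage $0$ is reachable from every state. The stationary distribution is therefore unique. Let $\Phi\in X$ be the empirical distribution of stages under it.

\begin{theorem}\label{thm:finite} (Decoupling in Steady State)
Suppose every network uses a convex backoff rule. Then as $N\rightarrow\infty$,
\begin{enumerate}
\item $\mathbb E|\Phi-\phi^*|^2=O(1/N)$;
\item network $i$ delivers $\Lambda_i^*e^{-\Lambda^*}+O(1/N)$ packets per slot;
\item the joint distribution of the stages of any fixed number of stations is within $O(1/N)$ of the product of the corresponding distributions $\pi^i(\gamma^*)$.
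\end{enumerate}
\end{theorem}

\noindent The third statement is Bianchi's assumption. The passage from exponential stability to an $O(1/N)$ error uses the generator comparison of Ying \cite{ying} and Gast \cite{gast}. Theorem \ref{thm:main} supplies its hypothesis.

\subsection{Explanation of Behavior}
Suppose one transmission that would have succeeded collides instead. The station is then in some stage $k\ge1$ rather than in stage $0$, and its expected attempt rate a time $t$ later is lower by
\begin{equation*}
(e^{tQ_\gamma}q)_0-(e^{tQ_\gamma}q)_k.
\end{equation*}

\noindent For a convex rule this deficit is largest at the start and only shrinks afterwards (lemma \ref{lem:cone}). Collisions push a network's density down, and the fading of older collisions lets it recover. When the collision probability is at a record high, the push outweighs the recovery. All networks see the same collision probability, so at that moment they all move in the same direction.

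In theorem \ref{thm:counter} a station keeps its initial rate through a long run of collisions and then slows down abruptly. A collision now has its largest effect well after it occurs. The network responds to congestion late, and the delayed response overshoots.

\section{Retry Limits}
So far a station has kept its packet until it succeeds. Suppose instead that network $i$ has a {\it retry limit} $L_i>K_i$. Its stages are $0,\dots,L_i$, with rate $q^i_j=q^i_{K_i}$ for $j>K_i$. A collision in stage $L_i$ discards the packet and returns the station to stage $0$. Writing $\psi^i$ for the distribution of stages, the mean-field equation becomes
\begin{equation}\label{eqn:retry}
\begin{aligned}
\dot\psi_0&=(1-\gamma)\sum_{j=0}^Lq_j\psi_j+\gamma q_L\psi_L-q_0\psi_0,\\
\dot\psi_j&=\gamma q_{j-1}\psi_{j-1}-q_j\psi_j,\qquad 1\le j\le L,
\end{aligned}
\end{equation}

\noindent for each network, with $\gamma=1-e^{-\Lambda}$ and $\Lambda=\sum_i\sigma_i\psi^iq^i$. This is the form used in \cite{cho}.

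\begin{theorem}\label{thm:retry} (Long Retry Limits)
Fix the sizes $\sigma_i$ and convex rules $q^i$. There is an $n$ such that, whenever $L_i\ge K_i+n$ for all $i$, all solutions of (\ref{eqn:retry}) converge uniformly to a single equilibrium.
\end{theorem}

\section{Prioritized Access}
The 802.11 standard can also favor a network by giving it a shorter interframe space. Suppose that after each busy slot only network 1 may transmit until $\Delta\ge1$ idle slots have passed. We use the mean-field description of \cite{cho}, without a retry limit. The mean number of slots from one busy slot to the next is
\begin{equation*}
T(\Lambda_1,\Lambda)=\sum_{j=0}^{\Delta-1}e^{-j\Lambda_1}+\frac{e^{-\Delta\Lambda_1}}{1-e^{-\Lambda}}.
\end{equation*}

\noindent A transmission of network 1 collides with probability $1/T$. The other networks may transmit in a fraction $\theta=e^{-\Delta\Lambda_1}/\bigl((1-e^{-\Lambda})T\bigr)$ of the slots. With $\gamma=1-e^{-\Lambda}$ as before,
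\begin{equation}\label{eqn:aifs}
\dot\phi^1=\phi^1Q^1_{1/T},\qquad \dot\phi^i=\theta\,\phi^iQ^i_\gamma\quad(i\ge2).
\end{equation}

\noindent The default voice and video categories of the standard each have two window sizes, which corresponds to $K_1=1$.

\begin{theorem}\label{thm:aifs} (One Prioritized Network)
Suppose every network uses a convex backoff rule and $K_1=1$. Then for every $\Delta\ge1$ all solutions of (\ref{eqn:aifs}) converge uniformly to a single equilibrium.
\end{theorem}

\section{Conclusion}
We have shown that networks with different convex backoff rules and no retry limit always settle at the multi-class Bianchi fixed point, and that this fixed point describes their steady state to within $O(1/N)$. The only property of a network that the proof uses is that the effect of a collision on its transmit density fades monotonically. Networks with this property can be combined freely.

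Some cases are not covered. The bound $n$ in theorem \ref{thm:retry} depends on the rules and is not explicit, so the theorem says nothing about a particular short limit such as seven attempts. Theorem \ref{thm:aifs} allows only one prioritized network, with two stages. In particular we do not settle the two-class problem of \cite{cho} for rules that are arbitrary apart from having rates at most one. It would also be of interest to replace the geometric backoff times by the uniform counters of the standard.

\section{Proofs}
We use the following standard facts about a smooth differential equation on a compact forward invariant set $X$, with flow $S_t$. The set $\Omega=\bigcap_{t\ge0}S_t(X)$ is nonempty and compact. Through each of its points passes a {\it complete trajectory}, meaning a solution defined for all real $t$, which lies in $\Omega$. If $\Omega$ is a single point, then that point is an equilibrium and $S_t$ converges to it uniformly on $X$.

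From (\ref{eqn:Q}) we have $Q_\gamma-Q_{\gamma'}=(\gamma-\gamma')B$, where
\begin{equation*}
(Bv)_k=q_k(v_{k+1}-v_0).
\end{equation*}

\subsection{Theorem \ref{thm:main}}
First we show that $\Omega=\{\phi^*\}$. Let $\Lambda^+$ and $\Lambda^-$ be the largest and smallest values of $\Lambda$ on $\Omega$. Take a complete trajectory in $\Omega$ with $\Lambda(0)=\Lambda^+$. Then $\dot\Lambda(0)=0$, and $\gamma(t)\le\gamma(0)$ for all $t$. By lemma \ref{lem:record}, $\dot\Lambda_i(0)\le0$ for every $i$. These derivatives sum to zero, so each of them vanishes. The equality case of the lemma gives $\Lambda_i(0)=\sigma_i\bar q^i(1-e^{-\Lambda^+})$. Summing over $i$ shows that $\Lambda^+$ solves (\ref{eqn:fpe}), so $\Lambda^+=\Lambda^*$. The same argument with the inequalities reversed gives $\Lambda^-=\Lambda^*$.

Thus $\gamma\equiv\gamma^*$ on $\Omega$. Along any complete trajectory in $\Omega$ we then have $\phi^i(0)=\phi^i(-t)\exp(tQ^i_{\gamma^*})$, which tends to $\pi^i(\gamma^*)$ as $t\rightarrow\infty$. Hence $\Omega=\{\phi^*\}$.

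Next we examine the linearization. Write $Q^i$ and $\pi^i$ for their values at $\gamma^*$, and let $s=1-\gamma^*$. For row vectors $x^i$ with zero sum, the linearized equation is
\begin{equation*}
\dot x^i=x^iQ^i+s\,\delta\,\pi^iB^i,\qquad \delta=\sum_j\sigma_jx^jq^j.
\end{equation*}

\noindent The vector $\pi^iB^i$ has zero sum, and $e^{tQ^i}$ decays exponentially on such vectors. So if $z$ is an eigenvalue with ${\rm Re}\,z\ge0$, its eigenvector satisfies
\begin{equation*}
x^i=s\,\delta\int_0^\infty e^{-zt}\pi^iB^ie^{tQ^i}dt.
\end{equation*}

\noindent In particular $\delta\ne0$. Multiplying by $\sigma_iq^i$ and summing gives
\begin{equation}\label{eqn:char}
1+s\int_0^\infty e^{-zt}h(t)\,dt=0,\qquad h(t)\triangleq-\sum_i\sigma_i\pi^iB^ie^{tQ^i}q^i.
\end{equation}

\noindent By lemma \ref{lem:cone}, $h'\le0$. As $h(t)\rightarrow0$ we have $h\ge0$, and so $z\ne0$. Multiplying (\ref{eqn:char}) by $z$ and integrating by parts,
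\begin{equation*}
z+s\int_0^\infty(1-e^{-zt})\,|h'(t)|\,dt=0.
\end{equation*}

\noindent The real part of $1-e^{-zt}$ is positive for almost every $t$. Taking real parts therefore forces $h'\equiv0$, and then $z=0$, a contradiction. So every eigenvalue has negative real part.

All solutions enter any given neighborhood of $\phi^*$ within a common time, and in a small neighborhood they converge exponentially. This gives the stated bound.

\subsection{Theorem \ref{thm:counter}}
Fix $g>0$, to be chosen later, and let $K$ be large. Put $s=1/K$, $\gamma=1-s$ and $\sigma_1=\sigma_2=1/2$. Network 2 has the constant rate $2(\log K-g)$. Network 1 has rate $K^2$ in stages $0,\dots,K-1$ and rate $\varepsilon$ in stage $K$, where $\varepsilon$ is defined by
\begin{equation}\label{eqn:eps}
\frac{g(1-\gamma^K)}{K^2}+\frac{g\gamma^K}{\varepsilon}=\frac12.
\end{equation}

\noindent As $K\rightarrow\infty$ we have $\varepsilon\rightarrow2g/e$, so the rule is monotone for large $K$.

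Describe network 1 by the densities $y_k=\sigma_1q_k\phi_k$. By (\ref{eqn:eps}) the values $y_k=gs\gamma^k$ for $k<K$ and $y_K=g\gamma^K$ correspond to a probability vector $\phi$. This vector is stationary for collision probability $\gamma$. It gives $\Lambda_1=g$ and $\Lambda=\log K$, so that $1-e^{-\Lambda}=\gamma$. We have therefore found the unique equilibrium.

The density of network 2 is constant, so it suffices to find an unstable mode of network 1. We look for a perturbation $x_ke^{K\zeta t}$ of the $y_k$ with ${\rm Re}\,\zeta>0$ and $\sum_kx_k=1$. It changes the collision probability by $se^{K\zeta t}$. With $f=1/(1+\zeta/K)$, the linearized equations are
\begin{align*}
x_0&=fs(1-g),\\
x_k&=f(\gamma x_{k-1}+sy_{k-1}),\qquad 1\le k<K,\\
(K\zeta/\varepsilon+s)\,x_K&=\gamma x_{K-1}+s(y_{K-1}+y_K).
\end{align*}

\noindent For $k<K$ the solution is
\begin{equation*}
x_k=s\gamma^k\left((1-g)f^{k+1}+\frac{g(1-f^k)}{\gamma\zeta}\right),
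\end{equation*}

\noindent and $x_K\rightarrow0$ as $K\rightarrow\infty$. Thus $K\zeta$ is an eigenvalue whenever the analytic function $\Psi_K(\zeta)=1-\sum_kx_k$ vanishes. The linearized equations conserve $\sum_k\phi_k$ and the eigenvalue is nonzero, so the eigenvector is tangent to the simplex.

Let $E(w)=(1-e^{-w})/w$. The sums over $k$ are Riemann sums, and locally uniformly on ${\rm Re}\,\zeta>0$ we have $\Psi_K\rightarrow\Psi$, where
\begin{align*}
\Psi(\zeta)&=1-(1-g)E(1+\zeta)-g\,\frac{E(1)-E(1+\zeta)}{\zeta}\\
&=1-E(1+\zeta)+g\,\frac{1-e^{-\zeta}}{e\zeta}.
\end{align*}

\noindent The coefficient of $g$ has a simple zero at $\zeta_0=2\pi\sqrt{-1}$, with derivative $1/(e\zeta_0)$. By the implicit function theorem applied to $\Psi/g$, for large $g$ the function $\Psi$ has a zero at $\zeta_0+c/g+O(g^{-2})$, where
\begin{equation*}
c=-e\zeta_0\left(1-\frac{1-1/e}{1+\zeta_0}\right),\qquad {\rm Re}\,c=\frac{4\pi^2(e-1)}{1+4\pi^2}>0.
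\end{equation*}

\noindent Fix $g$ so large that this zero has positive real part. By Hurwitz's theorem $\Psi_K$ has a zero with positive real part for all large $K$.

\subsection{Theorem \ref{thm:finite}}
Write (\ref{eqn:ode}) as $\dot\phi=F(\phi)$, and let $\Phi'$ be the empirical distribution one slot after $\Phi$. Given the current state, a station that transmits collides with probability $1-e^{-\Lambda(\Phi)}+O(1/N)$. The number of transmitters is a sum of independent indicators with bounded mean, so it has a bounded second moment. Hence, uniformly in the state,
\begin{equation}\label{eqn:drift}
\mathbb E[\Phi'-\Phi\mid\Phi]=F(\Phi)/N+O(N^{-2}),\qquad \mathbb E\bigl[|\Phi'-\Phi|^2\mid\Phi\bigr]=O(N^{-2}).
\end{equation}

By theorem \ref{thm:main}, the Jacobian of $F$ along any solution converges, uniformly and exponentially, to a matrix whose eigenvalues have negative real part. The first derivative of $S_t$ along $X$ therefore decays exponentially, uniformly on $X$. The second derivative solves the same linear equation with a forcing term that is quadratic in the first derivative, so it decays exponentially too. It follows that for any smooth function $a$ on $X$,
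\begin{equation*}
u(\phi)=\int_0^\infty\bigl(a(S_t\phi)-a(\phi^*)\bigr)\,dt
\end{equation*}

\noindent is twice continuously differentiable on $X$. It satisfies $\nabla u\cdot F=a(\phi^*)-a$. In steady state $\mathbb Eu(\Phi')=\mathbb Eu(\Phi)$. As $X$ is convex, Taylor's theorem and (\ref{eqn:drift}) give
\begin{equation}\label{eqn:stein}
\mathbb Ea(\Phi)=a(\phi^*)+O(1/N).
\end{equation}

The first statement is the case $a=|\phi-\phi^*|^2$. Given the state, network $i$ delivers a packet with probability $\Lambda_ie^{-\Lambda}+O(1/N)$, so the second statement is the case $a=\Lambda_ie^{-\Lambda}$. Finally, the stationary distribution is unique, and hence invariant under permutations of the stations within a network. Given $\Phi$, the stages of specified stations are then a sample without replacement. The probability of any specified list of stages is a monomial in $\Phi$ plus $O(1/N)$, and (\ref{eqn:stein}) gives the third statement.

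\subsection{Theorem \ref{thm:retry}}
Merge the stages $K_i,\dots,L_i$ of each network into one stage, and call the resulting state $\phi\in X$. Then (\ref{eqn:retry}) gives
\begin{equation}\label{eqn:merged}
\dot\phi=F(\phi)+D,
\end{equation}

\noindent where in each network $D$ is a flow of size $\gamma q_K\psi_L$ from stage $K$ to stage $0$. At all times $\gamma\le\bar\gamma\triangleq1-\exp(-\max_iq^i_0)<1$.

Take two complete trajectories $\psi$ and $\tilde\psi$. Write $\|\cdot\|$ for the supremum over all real $t$, and put $d=\|\phi-\tilde\phi\|$. Below, $C$ denotes constants that do not depend on the retry limits. A bounded solution on the real line of $\dot x=q(w-x)$, with $q>0$, satisfies $\|x\|\le\|w\|$. Applying this to (\ref{eqn:retry}) gives $\|\psi_j\|,\|\tilde\psi_j\|\le\bar\gamma^{\,j-K}$ for $j\ge K$. Applying it to the differences gives $\|\psi_K-\tilde\psi_K\|\le Cd$ and
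\begin{equation}\label{eqn:tail}
\|\psi_j-\tilde\psi_j\|\le\bar\gamma\,\|\psi_{j-1}-\tilde\psi_{j-1}\|+Cd\,\bar\gamma^{\,j-1-K},\qquad K<j\le L.
\end{equation}

\noindent Hence $\|\psi_L-\tilde\psi_L\|\le Cd\,(L-K+1)\bar\gamma^{\,L-K-1}$. So there is a sequence $\epsilon_n\rightarrow0$ such that, if $L_i\ge K_i+n$ for all $i$,
\begin{equation*}
\|D\|,\|\tilde D\|\le\epsilon_n,\qquad \|D-\tilde D\|\le\epsilon_nd.
\end{equation*}

Given $\eta>0$, theorem \ref{thm:main} provides a time $\tau$ such that $S_\tau(X)$ lies within $\eta$ of $\phi^*$. Compare (\ref{eqn:merged}) with (\ref{eqn:ode}) on $[t-\tau,t]$ using Gronwall's inequality. For large $n$ this shows that $\phi(t)$ and $\tilde\phi(t)$ are within $2\eta$ of $\phi^*$ for all $t$. Their difference $x$ then satisfies $\dot x=xJ+r$, where $J$ is the linearization at $\phi^*$ and $\|r\|\le(C\eta+\epsilon_n)d$. The eigenvalues of $J$ have negative real part and $x$ is bounded on the real line, so
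\begin{equation*}
d\le C\|r\|\le C(\eta+\epsilon_n)d.
\end{equation*}

\noindent Choosing $\eta$ small and then $n$ large gives $d=0$. By (\ref{eqn:tail}) and the bound before it, $\psi=\tilde\psi$. There is thus only one complete trajectory. Its time shifts are also complete trajectories, so it is constant and $\Omega$ is a single point.

\subsection{Theorem \ref{thm:aifs}}
Let $x$ be the fraction of network 1 in stage $1$, so that $\Lambda_1=\sigma_1\bigl(q^1_0-(q^1_0-q^1_1)x\bigr)$ is nonincreasing in $x$. Regard $x\in[0,1]$ and $\Lambda>0$ as separate variables and write $\dot x=f(x,\Lambda)$, where
\begin{equation*}
f(x,\Lambda)=q^1_0(1-x)\frac1T-q^1_1x\Bigl(1-\frac1T\Bigr),\qquad T=T(\Lambda_1,\Lambda)>1.
\end{equation*}

\noindent The function $T$ is decreasing in both of its arguments. Hence $f$ is strictly decreasing in $x$ and nondecreasing in $\Lambda$. It is positive at $x=0$ and negative at $x=1$, so it has a unique zero $\bar x(\Lambda)$, which is nondecreasing in $\Lambda$. Let $\bar\Lambda_1(\Lambda)$ be the corresponding density of network 1. It is nonincreasing, so the equation
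\begin{equation}\label{eqn:fpe2}
\Lambda=\bar\Lambda_1(\Lambda)+\sum_{i\ge2}\sigma_i\bar q^i(1-e^{-\Lambda})
\end{equation}

\noindent has at most one solution.

Define $\Lambda^\pm$ as before. At a point of $\Omega$ where $x$ is largest or smallest we have $f=0$. Therefore
\begin{equation}\label{eqn:xbounds}
\bar x(\Lambda^-)\le x\le\bar x(\Lambda^+)\qquad\text{on }\Omega.
\end{equation}

\noindent Take a complete trajectory with $\Lambda(0)=\Lambda^+$. By (\ref{eqn:xbounds}) we have $\dot x(0)\ge0$, so $\dot\Lambda_1(0)\le0$. Equality implies $\Lambda_1(0)=\bar\Lambda_1(\Lambda^+)$, because then either $f=0$ or $\Lambda_1$ does not depend on $x$.

The factor $\theta$ is continuous and bounded away from zero on $X$. In the new time $\int_0^t\theta$, each network $i\ge2$ satisfies the hypotheses of lemma \ref{lem:record}. So $\dot\Lambda_i(0)\le0$, and equality implies $\Lambda_i(0)=\sigma_i\bar q^i(1-e^{-\Lambda^+})$. As $\dot\Lambda(0)=0$, equality holds for all networks, and $\Lambda^+$ solves (\ref{eqn:fpe2}). Likewise $\Lambda^-$ solves it, so $\Lambda$ is constant on $\Omega$. Then $x$ is constant by (\ref{eqn:xbounds}), and each $\phi^i$ with $i\ge2$ equals its stationary distribution, as in the proof of theorem \ref{thm:main}. Hence $\Omega$ is a single point.

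\section{Appendix}
Both lemmas concern a single network with a convex rule $q$.

\begin{lemma}\label{lem:cone}
Fix $\gamma\in(0,1)$, write $Q=Q_\gamma$, and let $\rho(t)=e^{tQ}Qq$. Then $\rho_k(t)\ge\rho_0(t)$ for all $k$ and all $t\ge0$, so that $B\rho(t)\ge0$. If $q$ is not constant, then for almost every $t\ge0$ all entries of $B\rho(t)$ are positive.
\end{lemma}

\begin{proof}
Put $s=1-\gamma$. Let $\mathcal C$ be the closed set of vectors $v$ such that, for each $1\le k\le K$,
\begin{equation}\label{eqn:cone}
v_k\ge v_{k-1}\qquad\text{or}\qquad \frac{v_k}{q_k}\ge\frac{v_{k-1}}{q_{k-1}}.
\end{equation}

\noindent Recall that $q_k\le q_{k-1}$. When $v_{k-1}\le0$, either alternative implies the first. When $v_{k-1}\ge0$, either alternative implies the second. So a vector in $\mathcal C$ is nondecreasing for as long as it is nonpositive. From its first nonnegative entry onwards, $v_k/q_k$ is nondecreasing. In particular an entry that follows a positive entry is positive.

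We claim that if $v\in\mathcal C$ and $0<\epsilon\le1/(2q_0)$, then $v'=v+\epsilon Qv$ is in $\mathcal C$. Fix $1\le k\le K$.

Suppose first that $v_{k-1}\ge0$. Put $w_j=v_j/q_j$ and $w'_j=v'_j/q_j$. Then $0\le w_{k-1}\le w_k\le w_{k+1}$, and by (\ref{eqn:Q}),
\begin{align*}
w'_k-w'_{k-1}&=w_k-w_{k-1}+\epsilon\bigl(\gamma q_{k+1}w_{k+1}-(1+\gamma)q_kw_k+q_{k-1}w_{k-1}\bigr)\\
&\ge(1-\epsilon q_{k-1})(w_k-w_{k-1})+\epsilon w_k\bigl((q_{k-1}-q_k)-\gamma(q_k-q_{k+1})\bigr).
\end{align*}

\noindent This is nonnegative by convexity, so $v'$ satisfies the second alternative in (\ref{eqn:cone}).

Suppose next that $m\triangleq v_{k-1}<0$. Then $v_0\le m$ and $r\triangleq v_k-m\ge0$. Also $v_{k+1}\ge m$, since $v_{k+1}\ge v_k$ if $v_k\le0$ and $v_{k+1}>0$ otherwise. Hence
\begin{equation*}
(Qv)_k\ge q_k\bigl(s(v_0-m)-r\bigr),\qquad (Qv)_{k-1}=q_{k-1}\bigl(s(v_0-m)+\gamma r\bigr),
\end{equation*}

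\noindent and so
\begin{equation*}
v'_k-v'_{k-1}\ge(1-\epsilon q_k-\epsilon\gamma q_{k-1})\,r+\epsilon s(q_{k-1}-q_k)(m-v_0)\ge0.
\end{equation*}

\noindent Thus $v'$ satisfies the first alternative, and the claim is proved. As $\mathcal C$ is closed, $e^{tQ}=\lim_n(I+tQ/n)^n$ maps $\mathcal C$ into itself.

Now $\rho_k(0)=q_kd_k$, where $d_k=sq_0+\gamma q_{k+1}-q_k$. By convexity,
\begin{equation*}
d_k-d_{k-1}=(q_{k-1}-q_k)-\gamma(q_k-q_{k+1})\ge0.
\end{equation*}

\noindent So $\rho(0)\in\mathcal C$, and hence $\rho(t)\in\mathcal C$ for all $t\ge0$. Since $\pi(\gamma)\rho(t)=0$, the entries of $\rho(t)$ are not all positive. This forces $\rho_0(t)\le0$. The entries are then nondecreasing until they become positive, after which they stay positive. Hence $\rho_k(t)\ge\rho_0(t)$ for all $k$.

If $q$ is not constant, convexity gives $q_1<q_0$, and so $d_0=\gamma(q_1-q_0)<0$. For $k\ge1$ we then have $\rho_k(0)\ge q_kd_0>q_0d_0=\rho_0(0)$. Each entry of $B\rho(t)$ is therefore positive at $t=0$. It is an analytic function of $t$, so its zeros are isolated.
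\end{proof}

\begin{lemma}\label{lem:record}
Let $\gamma:(-\infty,0]\rightarrow(0,1)$ be continuous, and let $\phi(t)$ be probability vectors with $\dot\phi=\phi Q_{\gamma(t)}$ for $t\le0$. If $\gamma(t)\le\gamma(0)$ for all $t$, then $\dot\phi(0)q\le0$. If $\gamma(t)\ge\gamma(0)$ for all $t$, then $\dot\phi(0)q\ge0$. In either case, $\dot\phi(0)q=0$ implies $\phi(0)q=\bar q(\gamma(0))$.
\end{lemma}

\begin{proof}
The statement is trivial for a constant rule, so suppose $q$ is not constant. Let $Q=Q_{\gamma(0)}$ and $\rho(t)=e^{tQ}Qq$. Then
\begin{equation*}
\frac{d}{dt}\bigl(\phi(-t)\rho(t)\bigr)=\phi(-t)\bigl(Q-Q_{\gamma(-t)}\bigr)\rho(t)=\bigl(\gamma(0)-\gamma(-t)\bigr)\,\phi(-t)B\rho(t).
\end{equation*}

\noindent As $Q$ is irreducible, $e^{tQ}q$ converges exponentially to a constant vector, and so $\rho(t)\rightarrow0$ exponentially. Also $\phi(0)\rho(0)=\dot\phi(0)q$. Integrating,
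\begin{equation*}
\dot\phi(0)q=-\int_0^\infty\bigl(\gamma(0)-\gamma(-t)\bigr)\,\phi(-t)B\rho(t)\,dt.
\end{equation*}

\noindent By lemma \ref{lem:cone} the weight $\phi(-t)B\rho(t)$ is positive for almost every $t$. This gives both inequalities, and shows that equality holds only if $\gamma$ is constant. In that case $\phi(0)=\phi(-t)e^{tQ}$ for all $t\ge0$, and letting $t\rightarrow\infty$ gives $\phi(0)=\pi(\gamma(0))$.
\end{proof}

\end{document}
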